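\documentclass[letterpaper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{float}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Qrb}{\mathbb Q}
\newcommand{\OPT}{\operatorname{OPT}}

\title{Pairwise Independence and the Prophet's Advantage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gambler sees nonnegative values one at a time and may keep one of them, while a prophet keeps the largest. The values are only pairwise independent. We construct a sequence on which the prophet earns more than $2.147$ times as much as any stopping rule, even a rule designed for the joint distribution. The optimal competitive ratio is therefore below $0.4658$. The previous upper bounds were about $0.4734$ for all rules and $0.4721$ for nonadaptive thresholds. We also show that our method of construction captures the worst case exactly when independence of pairs is relaxed to nonpositive correlation. The exact ratio remains open.
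\end{abstract}

\clearpage
\section{Introduction}

When values are mutually independent, a gambler who must accept or reject each value on arrival can secure half of the expected maximum. Mutual independence is hard to verify, however, and a recent literature studies what remains when only each pair of values is independent. This paper asks how much of the guarantee is then lost. The main observation is that a large final prize can be independent of every earlier value and still be foreshadowed by the number of earlier values that are positive.

We study the most favorable setting for the gambler. She knows the order of arrival and the joint distribution of the values, and her decision may depend on everything she has seen. The optimal competitive ratio $\alpha$ is the largest fraction of the prophet's expected reward that she can secure on every pairwise independent sequence. Determining $\alpha$ is an open problem. \citet{AbdallahWajc2026} prove that $0.439\le\alpha\le525/1109\approx0.4734$. Their upper bound exceeds the bound $2\sqrt5-4\approx0.4721$ that \citet{GHKL2024} prove for nonadaptive thresholds, so it leaves open whether adaptive rules can surpass that barrier.

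Our main result is that $\alpha<0.4658$. In particular, no rule surpasses the barrier, or even reaches it. The proof starts from a random set of arrivals, listed in increasing order of value, and cuts the list at an independent Pareto level. Every stopping rule then earns at most one, whatever the random set is. Pairwise independence becomes a system of equations in the first two moments of the set, and the prophet's reward is the expectation of an explicit function of the set. A hard instance can thus be designed without solving a stopping problem.

Our second result is a converse. A change of measure turns every pairwise independent sequence into a random set that satisfies the same equations as inequalities and is at least as favorable to the prophet. The resulting extremal problem gives the exact prophet constant for sequences whose positive values are pairwise nonpositively correlated. We do not solve that extremal problem, and we do not determine $\alpha$.

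\subsection{Related literature}

\citet{KrengelSucheston1978} establish the ratio $1/2$ for independent values, and \citet{RinottSamuelCahn1987} extend it to a class of negatively dependent sequences. \citet{CGLW2021} introduce the pairwise independent problem and obtain the ratio $\sqrt2-1$. \citet{GHKL2024} and \citet{DKP2024} study matroid constraints under the same assumption. The former also prove the bound $2\sqrt5-4$ for rules that fix one threshold for each variable in advance.

The closest paper is \citet{AbdallahWajc2026}. They show that knowledge of the joint distribution does not change the optimal ratio, and they give the first upper bound below $1/2$ that applies to all stopping rules. Their hard instance has a sure value, then a block of intermediate values, and finally a high value. Ours keeps this outline. We also use the standard device, recorded in their Lemma~2.5, of drawing a count with prescribed moments and then a uniformly random subset of that size. What differs is the way the counts are chosen. In our instances the gambler's value is controlled by a single martingale, which allows several intermediate levels and larger clusters of arrivals.

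That martingale is classical. Sequences that grow until they drop to zero are the extremal examples in prophet inequalities under arbitrary dependence \citep{DubinsPitman1980,HillKertz1983}. We hide most of such a martingale from the prophet and choose the visible part to be pairwise independent. Our converse uses the dominating martingale obtained from the Snell envelope, as in the duality theory of optimal stopping \citep{DavisKaratzas1994,Rogers2002}. Using a martingale as a change of measure in this context is related to the multiplicative duality of \citet{Jamshidian2007}.

\section{Model}\label{sec:model}

\subsection{Environment}

An \emph{instance} is a finite sequence $X$ of nonnegative random variables. The prophet's reward is
\[
\OPT(X)\coloneqq\Exp\Bigl[\max_i X_i\Bigr],
\]
and we assume that $0<\OPT(X)<\infty$. The instance is \emph{pairwise independent} if $X_i$ and $X_j$ are independent whenever $i\ne j$.

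\subsection{Information and timing}

The gambler knows the joint distribution of $X$ and observes the variables in the order of their indices. After each observation she either stops and receives the current value or discards it permanently. A \emph{stopping rule} $\tau$ may depend on all values observed so far and on independent randomization. We require her to stop by the last index, which costs nothing because values are nonnegative. Her optimal reward is
\[
V(X)\coloneqq\sup_\tau\Exp[X_\tau].
\]

\subsection{The competitive ratio}

The optimal competitive ratio is
\begin{equation}\label{eq:alpha}
\alpha\coloneqq\inf\left\{\frac{V(X)}{\OPT(X)}: X\text{ is a pairwise independent instance}\right\}.
\end{equation}
An upper bound on $\alpha$ also applies to any gambler with less information, such as one who knows only the marginal distributions or does not know the order.

\section{An Upper Bound for All Stopping Rules}\label{sec:result}

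\begin{theorem}\label{thm:main}
There is a pairwise independent instance $X$, in which each variable has only one possible nonzero value, such that
\[
\OPT(X)>2.147\,V(X).
\]
Consequently, $\alpha<0.4658$.
\end{theorem}

Table~\ref{tab:simple} shows the idea in a simpler limiting instance. The first value is $1$. It is followed by a long block of variables, each equal to $4/3$ with small probability and to zero otherwise. The last variable is a very large and very unlikely prize with expectation $8/9$. The table gives the distribution of the number $K$ of positive values in the block.

\begin{table}[H]
\centering
\begin{tabular}{lccc}
\toprule
Number $K$ of positive values in the block & $0$ & $1$ & $4$\\
\midrule
Probability & $1/4$ & $2/3$ & $1/12$\\
Conditional expectation of the prize & $0$ & $4/3$ & $0$\\
\bottomrule
\end{tabular}
\caption{A limiting instance with ratio $36/77$.}
\label{tab:simple}
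\end{table}

Since $\Exp[K]=\Exp[K(K-1)]=1$, the block has the first two moments of a Poisson count. The prize is paid only when $K=1$, and this is also the unconditional mean of $K$. Thus a single variable in the block says nothing about the prize, although the block as a whole says a great deal. On seeing the first positive value in the block, the gambler can take $4/3$. If she waits, she receives either another $4/3$ or a prize with conditional expectation $4/3$. Her value is therefore $(3/4)(4/3)=1$. The prophet earns $1/4+1+8/9=77/36$, so the ratio is $36/77\approx0.4675$. The rest of this section makes the construction exact and improves it.

\subsection{Random sets and Pareto cutoffs}\label{sec:sets}

For a finite set $T=\{t_1<\cdots<t_k\}\subset(1,\infty)$, put $t_0=1$ and define its \emph{gain} by
\begin{equation}\label{eq:gain}
g(T)\coloneqq\sum_{j=1}^k\left(1-\frac{t_{j-1}}{t_j}\right),
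\end{equation}
with $g(\varnothing)=0$. Let $\phi_T(x)$ be the reciprocal of the smallest element of $T$ above $x$, and zero if there is no such element. Integrating over the intervals $[t_{j-1},t_j)$ gives
\begin{equation}\label{eq:integral}
g(T)=\int_1^\infty\phi_T(x)\,dx.
\end{equation}

Fix numbers $1<v_1\le\cdots\le v_n$ and a random set $S\subset\{1,\ldots,n\}$, and write $v_S=\{v_i:i\in S\}$. Let $W$ be independent of $S$, with $\Prb(W\ge x)=1/x$ for $x\ge1$. Define an instance by
\begin{equation}\label{eq:instance}
X_0\coloneqq1,\qquad X_i\coloneqq v_i\,\one\{i\in S\}\,\one\{W\ge v_i\}\quad(i=1,\ldots,n).
\end{equation}
The next proposition computes everything we need about this instance.

\begin{proposition}\label{prop:cutoff}
The instance \eqref{eq:instance} satisfies
\[
V(X)=1,\qquad \OPT(X)=1+\Exp[g(v_S)].
\]
Moreover, for $1\le i\le n$ and $i<j\le n$,
\begin{equation}\label{eq:probabilities}
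\Prb(X_i>0)=\frac{\Prb(i\in S)}{v_i},\qquad
\Prb(X_i>0,\ X_j>0)=\frac{\Prb(i\in S,\ j\in S)}{v_j}.
\end{equation}
\end{proposition}

\begin{proof}
\textit{The gambler.} Put $v_0=1$ and $M_i=v_i\one\{W\ge v_i\}$ for $0\le i\le n$. Let $\mathcal G_i$ be generated by $S$, the gambler's randomization, and $M_0,\ldots,M_i$. If $W<v_{i-1}$, then $M_{i-1}=M_i=0$. On the event $W\ge v_{i-1}$, the conditional probability of $W\ge v_i$ given $\mathcal G_{i-1}$ is $v_{i-1}/v_i$. Hence $(M_i)$ is a martingale for $(\mathcal G_i)$, with $M_0=1$. Each $X_i$ is $\mathcal G_i$-measurable and satisfies $X_i\le M_i$. Every stopping rule $\tau$ is therefore a stopping time for $(\mathcal G_i)$, and optional stopping gives $\Exp[X_\tau]\le\Exp[M_\tau]=1$. Stopping at $X_0$ attains this bound.

\textit{The prophet.} For $x\ge1$, the maximum exceeds $x$ exactly when $v_S$ has an element above $x$ and $W$ is at least the smallest such element. Thus $\Prb(\max_iX_i>x\mid S)=\phi_{v_S}(x)$. Since the maximum is at least one, integrating over $x$ and applying \eqref{eq:integral} gives $\OPT(X)=1+\Exp[g(v_S)]$.

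\textit{The probabilities.} Both identities in \eqref{eq:probabilities} follow from the independence of $S$ and $W$. For the second, note that $W\ge v_j$ implies $W\ge v_i$.
\end{proof}

By \eqref{eq:probabilities}, the instance is pairwise independent if and only if equality holds throughout in
\begin{equation}\label{eq:pairs}
\Prb(i\in S,\ j\in S)\le\frac{\Prb(i\in S)\,\Prb(j\in S)}{v_i}\qquad(i<j).
\end{equation}
The next theorem describes the reach of this construction. Let
\begin{equation}\label{eq:Gamma}
\Gamma\coloneqq\sup\Exp[g(v_S)],
\end{equation}
where the supremum is over all $n$, all $1<v_1\le\cdots\le v_n$, and all random sets satisfying \eqref{eq:pairs}. Call an instance \emph{nonpositively correlated} if its variables take finitely many values and
\[
\Prb(X_i=x,\ X_j=y)\le\Prb(X_i=x)\,\Prb(X_j=y)\qquad(i\ne j,\ x>0,\ y>0).
\]

\begin{theorem}\label{thm:converse}
The number $\Gamma$ is finite. The supremum of $\OPT(X)/V(X)$ over nonpositively correlated instances equals $1+\Gamma$, and it is unchanged if only instances of the form \eqref{eq:instance} are allowed. Every pairwise independent instance satisfies $\OPT(X)\le(1+\Gamma)V(X)$.
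\end{theorem}

Appendix~\ref{sec:converse} proves Theorem~\ref{thm:converse}. It is not needed for Theorem~\ref{thm:main}.

\subsection{Counts with prescribed moments}\label{sec:counts}

We now group the variables into blocks with a common value and specify only how many elements of $S$ lie in each block. Let $1<u_1<\cdots<u_L$ and $\lambda_1,\ldots,\lambda_L\in(0,1]$. A bounded random vector $Y=(Y_1,\ldots,Y_L)$ of nonnegative integers is \emph{balanced} for $(u,\lambda)$ if $Y_L\le1$ and
\begin{align}
\Exp[Y_l]&=u_l\lambda_l &&(1\le l\le L),\label{eq:mean}\\
\Exp[Y_kY_l]&=\lambda_k\Exp[Y_l] &&(1\le k<l\le L),\label{eq:cross}\\
\Exp[Y_l(Y_l-1)]&=\lambda_l\Exp[Y_l] &&(1\le l<L).\label{eq:within}
\end{align}
The last block will consist of the prize alone, so \eqref{eq:within} is not imposed on it. Write $T_Y=\{u_l:Y_l\ge1\}$.

The first lemma converts a balanced vector into an exactly pairwise independent instance. The second supplies the vector.

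\begin{lemma}\label{lem:finite}
Suppose $Y$ is balanced for $(u,\lambda)$. For every $\varepsilon>0$, there is a pairwise independent instance $\widetilde X$, in which each variable has only one possible nonzero value, such that
\[
\frac{\OPT(\widetilde X)}{V(\widetilde X)}>1+\Exp[g(T_Y)]-\varepsilon.
\]
\end{lemma}

\begin{proof}
\textit{Place the counts in blocks.} Choose an integer $N\ge2$ that bounds every $Y_l$. Form consecutive blocks of indices of sizes $N_l=N$ for $l<L$ and $N_L=1$. Give each index in block $l$ the value $u_l$. Conditional on $Y$, let $S$ contain a uniformly random $Y_l$-element subset of block $l$, independently across blocks. Then $v_S=T_Y$. Let $X$ be the instance \eqref{eq:instance}, and put $p_l=\lambda_l/N_l$.

By \eqref{eq:probabilities} and \eqref{eq:mean}, a variable in block $l$ is positive with probability $p_l$. By \eqref{eq:cross}, two variables in blocks $k<l$ are both positive with probability
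\[
\frac{\Exp[Y_kY_l]}{N_kN_lu_l}=p_kp_l.
\]
By \eqref{eq:within}, two distinct variables in the same block $l<L$ are both positive with probability
\[
\frac{\Exp[Y_l(Y_l-1)]}{N(N-1)u_l}=\frac{N}{N-1}\,p_l^2.
\]
Only this last probability needs correction.

\textit{Correct the pairs within a block.} Define a second instance $X'$ on the same indices, with $X'_0=1$. Independently for each block $l$, with probability $\lambda_l$ one uniformly chosen variable equals $u_l$ and the others equal zero. With the remaining probability the whole block is zero. The instance $X'$ has the same marginal distributions as $X$. Its variables in different blocks are independent, and two variables in the same block are never both positive.

Let $\widetilde X$ equal $X$ with probability $1-1/N$ and $X'$ with probability $1/N$, using an independent coin. The marginal probabilities and the probabilities for pairs in different blocks are unchanged. Two variables in the same block $l$ are now both positive with probability exactly $p_l^2$. The first variable is constant, and each other variable is a multiple of an indicator. Hence $\widetilde X$ is pairwise independent.

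\textit{Compare the rewards.} Put $C=\sum_lu_l\lambda_l$, which does not depend on $N$. Any stopping rule earns at most $1$ on $X$ by Proposition~\ref{prop:cutoff}, and at most $\OPT(X')\le1+C$ on $X'$. Using Proposition~\ref{prop:cutoff} for the prophet as well, we obtain
\[
V(\widetilde X)\le1+\frac CN,\qquad
\OPT(\widetilde X)\ge\left(1-\frac1N\right)\bigl(1+\Exp[g(T_Y)]\bigr).
\]
Taking $N$ large proves the lemma.
\end{proof}

The instance in Table~\ref{tab:simple} comes from $L=2$, $u_1=4/3$, and $\lambda_1=1$, with $Y=(1,1)$ with probability $8/9$ and $Y=(4,0)$ with probability $1/9$. One then takes $\lambda_2=8/(9u_2)$ and lets $u_2\to\infty$. We improve it in two ways. We split the intermediate block into two blocks with slightly different values, and we precede them with a block whose value is slightly above one.

\begin{lemma}\label{lem:counts}
There is a balanced vector $Y$ with $L=4$ and $\Exp[g(T_Y)]>1.1471$.
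\end{lemma}

\begin{proof}
\textit{Choose the distribution.} Put $D=191232$, and let $Y$ have the distribution in Table~\ref{tab:counts}. The five weights sum to $D$.

\begin{table}[H]
\centering
\begin{tabular}{ccccr}
\toprule
$Y_1$ & $Y_2$ & $Y_3$ & $Y_4$ & $D\times{}$probability\\
\midrule
$1$ & $1$ & $0$ & $1$ & $115000$\\
$1$ & $0$ & $1$ & $1$ & $57500$\\
$1$ & $2$ & $2$ & $0$ & $14375$\\
$1$ & $5$ & $0$ & $0$ & $4025$\\
$25$ & $0$ & $0$ & $0$ & $332$\\
\bottomrule
\end{tabular}
\caption{The distribution of the counts.}
\label{tab:counts}
\end{table}

\textit{Verify the moments.} Summing over the five rows gives the following values, all multiplied by $D$. The entry in row $l$ and column $k$ is $D\Exp[Y_kY_l]$ when $k<l$ and $D\Exp[Y_l(Y_l-1)]$ when $k=l$.
\[
\begin{array}{c|c|ccc}
l & D\Exp[Y_l] & k=1 & k=2 & k=3\\
\hline
1 & 199200 & 199200 & & \\
2 & 163875 & 163875 & 109250 & \\
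3 & 86250 & 86250 & 57500 & 28750\\
4 & 172500 & 172500 & 115000 & 57500
\end{array}
\]
In every row, the entries in columns $k=1,2,3$ are the mean multiplied by $1$, $2/3$, and $1/3$, respectively. Thus \eqref{eq:cross} and \eqref{eq:within} hold with
\[
(\lambda_1,\lambda_2,\lambda_3)=(1,\,2/3,\,1/3).
\]
Define $u_l=\Exp[Y_l]/\lambda_l$ for $l\le3$, so that
\[
u_1=\frac{199200}{D}=\frac{25}{24},\qquad
u_2=\frac{245812.5}{D},\qquad
u_3=\frac{258750}{D}.
\]
Finally, put $u_4=10^5$ and $\lambda_4=\Exp[Y_4]/u_4$. Then $1<u_1<u_2<u_3<2<u_4$ and $\lambda_4\in(0,1]$, and \eqref{eq:mean} holds. Since $Y_4\le1$, the vector is balanced.

\textit{Compute the gain.} The terms that can occur in \eqref{eq:gain} before the last level are
\[
1-\frac1{u_1}=\frac1{25},\qquad
1-\frac{u_1}{u_2}=\frac{1243}{6555}>0.1896,
\]
\[
1-\frac{u_1}{u_3}=\frac{397}{1725}>0.2301,\qquad
1-\frac{u_2}{u_3}=\frac1{20}.
\]
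The first occurs in every row of Table~\ref{tab:counts}. The second occurs in rows 1, 3, and 4, whose total weight is $133400$. The third occurs in row 2, and the fourth in row 3. Rows 1 and 2, whose total weight is $172500$, also contain a term for the last level, and that term exceeds $1-2/u_4$. Therefore
\[
\begin{aligned}
\Exp[g(T_Y)]
&>\frac1{25}+\frac{133400(0.1896)+57500(0.2301)+14375/20+172500}{D}-\frac2{u_4}\\
&=0.04+\frac{211742.14}{191232}-0.00002\\
&>0.04+1.1072-0.00002>1.1471.\qedhere
\end{aligned}
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Apply Lemma~\ref{lem:finite}, with $\varepsilon=10^{-4}$, to the vector in Lemma~\ref{lem:counts}. The resulting instance is pairwise independent, and each of its variables has only one possible nonzero value. Its ratio $\OPT/V$ exceeds $1+1.1471-10^{-4}=2.147$. By \eqref{eq:alpha}, $\alpha<1/2.147<0.4658$.
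\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} shows that the barrier $2\sqrt5-4$ cannot be overcome by making thresholds adaptive or by learning the joint distribution. Indeed, the proof of Proposition~\ref{prop:cutoff} gives the gambler the whole set $S$ in advance. She gains nothing from it, because the only remaining uncertainty concerns the cutoff, and waiting for a higher value is at best a fair bet on that cutoff. The prophet's advantage comes from the gaps between successive values in $S$, as measured by \eqref{eq:gain}.

The theorem also has a consequence for robustness. The price of ignorance is the worst-case fraction of the optimal online reward that can be secured knowing only the marginal distributions. \citet[Theorem~1.2]{AbdallahWajc2026} prove that, under pairwise independence, this fraction equals $\alpha$. It is therefore below $0.4658$ as well.

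Both the order of arrival and the restriction to pairs matter for our examples. If the variables in \eqref{eq:instance} were presented in decreasing order of value, accepting the first positive one would match the prophet. The examples are also far from three-wise independent. In Table~\ref{tab:simple}, for instance, $\Exp[K(K-1)(K-2)]=2$, whereas three-wise independence would require this moment to be one in the limit.

Finally, we have not found the optimal ratio. Combining Theorem~\ref{thm:main} with the lower bound of \citet{AbdallahWajc2026} gives $0.439\le\alpha<0.4658$, and we do not claim that the distribution in Table~\ref{tab:counts} is optimal. Theorem~\ref{thm:converse} isolates two questions whose answers would complete the picture. The first is to compute $\Gamma$, a problem that involves no stopping rule and no choice of arrival order. The second is whether the supremum in \eqref{eq:Gamma} is unchanged when equality is required in \eqref{eq:pairs}. If it is, then Proposition~\ref{prop:cutoff} and Theorem~\ref{thm:converse} give $\alpha=1/(1+\Gamma)$.

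\clearpage
\appendix
\section{Proof of the Converse}\label{sec:converse}

\subsection{From an instance to a random set}

\begin{lemma}\label{lem:change}
Every nonpositively correlated instance $X$ satisfies $\OPT(X)\le(1+\Gamma)V(X)$.
\end{lemma}

\begin{proof}
\textit{Construct a dominating martingale.} Write $X=(X_1,\ldots,X_m)$. Since $\OPT(X)>0$, some variable has positive mean, so we may rescale to obtain $V(X)=1$. Let $\mathcal F_i$ be generated by $X_1,\ldots,X_i$, with $\mathcal F_0$ trivial. Define the Snell envelope by
\[
U_m=X_m,\qquad U_i=\max\{X_i,\Exp[U_{i+1}\mid\mathcal F_i]\}\quad(i<m).
\]
Backward induction gives $\Exp[U_1]=V(X)=1$. Put $M_0=1$ and
\[
M_i=M_{i-1}+U_i-\Exp[U_i\mid\mathcal F_{i-1}]\qquad(1\le i\le m).
\]
This is a martingale with $M_1=U_1$. For $i\ge2$,
\[
M_i-U_i=M_{i-1}-\Exp[U_i\mid\mathcal F_{i-1}]\ge M_{i-1}-U_{i-1}.
\]
Hence $M_i\ge U_i\ge X_i\ge0$ for all $i\ge1$. Let $\Qrb$ be the probability measure with density $M_m$ with respect to $\Prb$. For every $\mathcal F_i$-measurable $Z$,
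\begin{equation}\label{eq:change}
\Exp_{\Qrb}[Z]=\Exp[M_iZ].
\end{equation}

\textit{Define the random set.} Call $(i,x)$ a \emph{point} if $x>1$ and $\Prb(X_i=x)>0$, and call $x$ its value. List the finitely many points in nondecreasing order of value. Draw $X$ from $\Qrb$. Conditional on $X$, and independently over the indices $i$ with $X_i>1$, put the point $(i,X_i)$ in $S$ with probability $X_i/M_i$. We continue to write $\Qrb$ for the joint law of $X$ and $S$.

\textit{Verify the pair inequalities.} For a point $a=(i,x)$, identity \eqref{eq:change} gives
\[
\Qrb(a\in S)=x\,\Prb(X_i=x).
\]
Let $b=(j,y)$ be a point with $j>i$. Applying \eqref{eq:change} at time $j$, and using $x\le M_i$ on the event $X_i=x$, gives
\[
\begin{aligned}
\Qrb(a\in S,\ b\in S)
&=\Exp\left[\one\{X_i=x,\ X_j=y\}\,\frac{x}{M_i}\,y\right]\\
&\le y\,\Prb(X_i=x)\,\Prb(X_j=y)\\
&=\frac{\Qrb(a\in S)\,\Qrb(b\in S)}{x}
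\le\frac{\Qrb(a\in S)\,\Qrb(b\in S)}{\min\{x,y\}}.
\end{aligned}
\]
Two distinct points with the same index never both belong to $S$. Thus $S$ satisfies \eqref{eq:pairs}, and $\Exp_{\Qrb}[g(v_S)]\le\Gamma$.

\textit{Compare the prophet's reward with the gain.} Put $R_0=1$ and $R_i=\max\{1,X_1,\ldots,X_i\}$. Call $i$ a \emph{record} if $X_i>R_{i-1}$. Let $I$ be the set of records $i$ for which $(i,X_i)\in S$. By \eqref{eq:change},
\[
\Exp_{\Qrb}\left[\one\{i\in I\}\left(1-\frac{R_{i-1}}{X_i}\right)\right]
=\Exp\bigl[\one\{X_i>R_{i-1}\}(X_i-R_{i-1})\bigr]
=\Exp[R_i-R_{i-1}].
\]
Summing over $i$ yields
\begin{equation}\label{eq:records}
\OPT(X)-1\le\Exp[R_m]-1=\Exp_{\Qrb}\left[\sum_{i\in I}\left(1-\frac{R_{i-1}}{X_i}\right)\right].
\end{equation}
The intervals $[R_{i-1},X_i)$, $i\in I$, are disjoint subsets of $[1,\infty)$. For $x$ in the interval belonging to $i$, the set $v_S$ contains $X_i>x$, so $\phi_{v_S}(x)\ge1/X_i$. By \eqref{eq:integral}, the sum inside the expectation in \eqref{eq:records} is at most $g(v_S)$. Hence $\OPT(X)\le1+\Gamma$.
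\end{proof}

\subsection{Finiteness and sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
\textit{Finiteness.} We use the standard union bound for a threshold rule. Suppose $(v,S)$ satisfies \eqref{eq:pairs}, and put $\mu_i=\Prb(i\in S)$ and $p_i=\mu_i/v_i$. Then \eqref{eq:pairs} reads $\Prb(i\in S,\ j\in S)\le p_i\mu_j$ for $i<j$.

If $\sum_ip_i\le1/2$, set $\theta=1$ and $\rho_i=1$ for all $i$. Otherwise, choose $\theta\in\{v_1,\ldots,v_n\}$ and $\rho_i\in[0,1]$ such that $\rho_i=1$ when $v_i>\theta$, $\rho_i=0$ when $v_i<\theta$, and $\sum_i\rho_ip_i=1/2$. For every realization of $S$,
\[
\sum_{j\in S}\rho_j\Bigl(1-\sum_{i\in S,\,i<j}\rho_i\Bigr)
\le\sum_{j\in S}\rho_j\prod_{i\in S,\,i<j}(1-\rho_i)\le1.
\]
Taking expectations and using $\sum_i\rho_ip_i\le1/2$ gives $\sum_j\rho_j\mu_j\le2$. In the second case we also have $\sum_j\rho_j\mu_j\ge\theta/2$, so $\theta\le4$ in both cases.

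Split the integral in \eqref{eq:integral} at $\theta$. Since $\phi_{v_S}(x)\le1/x$, the part below $\theta$ is at most $\ln\theta$. The part above $\theta$ is at most the number of $j\in S$ with $v_j>\theta$, because each term in \eqref{eq:gain} is at most one. Thus $\Exp[g(v_S)]\le\ln4+2$, and $\Gamma$ is finite.

\textit{Sharpness.} Lemma~\ref{lem:change} bounds $\OPT/V$ by $1+\Gamma$ on nonpositively correlated instances. Conversely, if $(v,S)$ satisfies \eqref{eq:pairs}, then \eqref{eq:probabilities} shows that the instance \eqref{eq:instance} is nonpositively correlated. By Proposition~\ref{prop:cutoff}, its ratio is $1+\Exp[g(v_S)]$. Taking the supremum over $(v,S)$ gives $1+\Gamma$.

\textit{Pairwise independent instances.} Let $X$ be pairwise independent, and put
\[
X_i^{(k)}=\min\{k,\,2^{-k}\lfloor2^kX_i\rfloor\}.
\]
The sequence $X^{(k)}$ is pairwise independent and takes finitely many values. For large $k$ it has $\OPT(X^{(k)})>0$, so it is a nonpositively correlated instance. Every stopping rule for $X^{(k)}$ is also a stopping rule for $X$ and earns at least as much on $X$. Lemma~\ref{lem:change} therefore gives
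\[
\OPT(X^{(k)})\le(1+\Gamma)V(X^{(k)})\le(1+\Gamma)V(X).
\]
As $k\to\infty$, the left side increases to $\OPT(X)$ by monotone convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abdallah and Wajc(2026)]{AbdallahWajc2026}
Abdallah, S., and D. Wajc (2026): ``Price of Ignorance in Pairwise-Independent Prophet Inequalities,'' arXiv:2612.01408.

\bibitem[Caragiannis et~al.(2021)]{CGLW2021}
Caragiannis, I., N. Gravin, P. Lu, and Z. Wang (2021): ``Relaxing the Independence Assumption in Sequential Posted Pricing, Prophet Inequality, and Random Bipartite Matching,'' in \emph{Web and Internet Economics (WINE)}.

\bibitem[Davis and Karatzas(1994)]{DavisKaratzas1994}
Davis, M. H. A., and I. Karatzas (1994): ``A Deterministic Approach to Optimal Stopping,'' in \emph{Probability, Statistics and Optimisation}, ed. by F. P. Kelly, Wiley.

\bibitem[Dubins and Pitman(1980)]{DubinsPitman1980}
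Dubins, L. E., and J. Pitman (1980): ``A Maximal Inequality for Skew Fields,'' \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 52, 219--227.

\bibitem[Dughmi et~al.(2024)]{DKP2024}
Dughmi, S., Y. H. Kalayci, and N. Patel (2024): ``Limitations of Stochastic Selection Problems with Pairwise Independent Priors,'' in \emph{ACM Symposium on Theory of Computing (STOC)}.

\bibitem[Gupta et~al.(2024)]{GHKL2024}
Gupta, A., J. Hu, G. Kehne, and R. Levin (2024): ``Pairwise-Independent Contention Resolution,'' in \emph{Integer Programming and Combinatorial Optimization (IPCO)}; arXiv:2406.15876.

\bibitem[Hill and Kertz(1983)]{HillKertz1983}
Hill, T. P., and R. P. Kertz (1983): ``Stop Rule Inequalities for Uniformly Bounded Sequences of Random Variables,'' \emph{Transactions of the American Mathematical Society}, 278, 197--207.

\bibitem[Jamshidian(2007)]{Jamshidian2007}
Jamshidian, F. (2007): ``The Duality of Optimal Exercise and Domineering Claims: A Doob--Meyer Decomposition Approach to the Snell Envelope,'' \emph{Stochastics}, 79, 27--60.

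\bibitem[Krengel and Sucheston(1978)]{KrengelSucheston1978}
Krengel, U., and L. Sucheston (1978): ``On Semiamarts, Amarts, and Processes with Finite Value,'' in \emph{Probability on Banach Spaces}, ed. by J. Kuelbs, Dekker, 197--266.

\bibitem[Rinott and Samuel-Cahn(1987)]{RinottSamuelCahn1987}
Rinott, Y., and E. Samuel-Cahn (1987): ``Comparisons of Optimal Stopping Values and Prophet Inequalities for Negatively Dependent Random Variables,'' \emph{Annals of Statistics}, 15, 1482--1490.

\bibitem[Rogers(2002)]{Rogers2002}
Rogers, L. C. G. (2002): ``Monte Carlo Valuation of American Options,'' \emph{Mathematical Finance}, 12, 271--286.

\end{thebibliography}

\end{document}
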